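\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ex}{{\bf E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sG}{\mathscr G}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\pip}{\pi_p}

\title{A short proof of the hitting time theorem for\\ disjoint Hamilton cycles in the random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of P\'erez-Gim\'enez and Wormald. Place $n$ random points in the unit square and join pairs of them in increasing order of $\ell_p$ distance, where $1\le p\le\infty$. For each fixed $k$, a.a.s.\ the graph becomes $k$-connected at the same moment as it acquires $\lfloor k/2\rfloor$ Hamilton cycles and, for odd $k$ and even $n$, a perfect matching, no two sharing an edge. The proof also shows that this is the moment when the minimum degree reaches $k$. It relies only on the first and second moment methods and the existence of Eulerian circuits.
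\end{abstract}

\section{Introduction}

In the evolution of the random geometric graph, several global properties appear as soon as the minimum degree permits them. Penrose~\cite{Pe99} established this for $k$-connectivity, and raised the same question for Hamilton cycles. D\'\i az, Mitsche and P\'erez~\cite{DMP} found the sharp threshold for Hamiltonicity. The question was then answered independently by three groups, whose work appears in~\cite{BBKMW} and~\cite{PW}.

For the ordinary random graph process, Bollob\'as and Frieze~\cite{BF} proved that minimum degree $k$ brings with it $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles, and a further perfect matching when $k$ is odd. The geometric analogue is the main theorem of P\'erez-Gim\'enez and Wormald~\cite{PW}. The journal version, written with M\"uller~\cite{MPW}, also treats higher dimensions. Our purpose is to give a simpler proof of the theorem of~\cite{PW}.

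Fix $p\in[1,\infty]$, and let $\bX=(X_1,\ldots,X_n)$ consist of independent uniform points of $Q=[0,1]^2$. The \emph{random geometric graph} $\sG(\bX;t)$ has these points as its vertices, two of them being adjacent when their $\ell_p$ distance is at most $t$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\begin{thm}\label{t:main}
Fix an integer $k\ge1$ and $p\in[1,\infty]$, and if $k$ is odd let $n$ be even. In the process $\big(\sG(\bX;t)\big)_{t\ge0}$, a.a.s.\ the following three properties first hold at the same radius.
\begin{description}
\item{(i)} The minimum degree is at least $k$.
\item{(ii)} The graph is $k$-connected.
\item{(iii)} The graph contains $\lfloor k/2\rfloor$ Hamilton cycles and, if $k$ is odd, a perfect matching, no two of which share an edge.
\end{description}
\end{thm}

The coincidence of (ii) and (iii) is Theorem~1 of~\cite{PW}. That of (i) and (ii) is Penrose's theorem for the square, which we obtain along the way. In particular we cover $p=1$, a case left out of~\cite{Pe99} (see the discussion in~\cite{BBPP}).

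As in~\cite{DMP,BBKMW,PW,MPW}, we divide the square into cells, travel around a spanning tree of well-populated cells, and give special treatment to small clusters of vertices that are hard to reach. The savings come from three places.

First, every cluster with two or more vertices has $k$ \emph{common} neighbours, already a little before the critical radius. A fact of this kind was proved for the Euclidean norm by Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c~\cite{BDFMS} in their work on Maker--Breaker games, and we follow their idea of counting close pairs of points. It allows us to replace the difficult lemma on packing linear forests in~\cite{PW} by the following easy one.

\begin{lem}\label{l:paths}
Let $J$ be a nonempty clique in a graph, and let $W$ be a set of $k$ vertices outside $J$, each adjacent to all of $J$. Then the subgraph induced by $J\cup W$ contains $\lfloor k/2\rfloor$ paths with both ends in $W$ and, if $k$ is odd, a matching, such that each of them covers $J$ and no two share an edge.
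\end{lem}

Second, we use one coarse grid, and join two cells according to the edges actually present between them. Counting rows and columns then shows that clusters have bounded extent. This replaces the fine tessellation of the earlier proofs and the topological analysis of its sparse regions.

Third, we build each cycle through only a few vertices of each cell, and collect all remaining vertices by the exchange argument of Chv\'atal and Erd\H os~\cite{CE}. A parity correction along the spanning tree, familiar from the postman problem~\cite{EJ}, removes the need for a ring of dense cells around each cluster. The same construction supplies the perfect matching.

All the probability is in Section~\ref{s:aas}. Lemma~\ref{l:paths} is proved in Section~\ref{s:paths}, and Theorem~\ref{t:main} in Section~\ref{s:build}.

\section{Asymptotically almost sure structure}\label{s:aas}

Throughout, $n$ is large and implied constants may depend on $k$. Distances refer to the $\ell_p$ norm $\|\cdot\|$, except that $|\cdot|$ denotes the Euclidean norm. Note that $\|z\|_\infty\le\|z\|\le\|z\|_1\le\sqrt2\,|z|$. Let $B(x,t)$ be the closed $\ell_p$ ball with centre $x$ and radius $t$ (empty if $t<0$), and let $\pip\le4$ be the area of the unit ball. For a region $R$, let $\mu(R)$ be $n$ times the area of $R\cap Q$. If $x\in Q$ and $0\le t\le1/2$, then some quadrant of $B(x,t)$ lies in $Q$, so
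\begin{equation}\label{e:ball}
\pip nt^2/4\le\mu(B(x,t))\le\pip nt^2.
\end{equation}

Define the radius $r=r(n)\in(0,1/2)$ by
\begin{equation}\label{e:r}
n\int_Q e^{-\nu(x)}\,dx=(\log n)^{3/2-k},\qquad\text{where }\nu(x)=\mu(B(x,r)).
\end{equation}
This is possible because the left side is continuous in $r$, equals $n$ at $r=0$, and is exponentially small at $r=1/2$. By~\eqref{e:ball},
\begin{equation}\label{e:size}
(1-o(1))\log n\le\pip nr^2\le(4+o(1))\log n.
\end{equation}
An implicit definition of this type is also used in~\cite[Section~3]{BBKMW}. It accounts for boundary effects without our having to compute them. (These effects matter. For $k\ge3$ the critical value of $\pip nr^2$ has second term $(2k-3)\log\log n$, as recalled in~\cite{BBKMW} for $p=2$, rather than the $(k-1)\log\log n$ used in~\cite{PW}.)

We need one probability estimate. Condition on the positions of at most two vertices, and let $R_1,R_2$ be disjoint regions with $\mu(R_i)=\mu_i=O(\log n)$. For fixed $j_1,j_2$, the multinomial formula shows that $R_1$ and $R_2$ contain exactly $j_1$ and $j_2$ of the other vertices with probability
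\begin{equation}\label{e:poisson}
(1+o(1))\,e^{-\mu_1-\mu_2}\,\frac{\mu_1^{j_1}\mu_2^{j_2}}{j_1!\,j_2!},
\end{equation}
uniformly in the regions. We allow $R_2=\emptyset$.

Divide $Q$ into square \emph{cells} of side $h=1/\lceil3/r\rceil$, so that $r/4<h\le r/3$. With probability $1$ the vertices are distinct and avoid the grid lines. Put $G=\sG(\bX;r)$. The vertices in one cell, or in two cells with a common side, form a clique of $G$. For an integer $j\ge1$, points at distance at most $jr$ lie at most $4j$ rows and $4j$ columns apart. So a ball of radius $r$ about a vertex meets at most $9^2=81$ cells, and one of radius $2r$ meets at most $17^2=289$.

Let $\rho$ be the least $t$ for which $\sG(\bX;t)$ has minimum degree at least $k$.

\begin{lem}\label{l:rho}
A.a.s.\ $r<\rho\le3r$.
\end{lem}
\begin{proof}
Let $Z$ count the vertices of degree $k-1$ in $G$. Since $\nu(x)=\Theta(\log n)$ uniformly, \eqref{e:poisson} and~\eqref{e:r} give
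\[
\ex Z\sim n\int_Q e^{-\nu(x)}\frac{\nu(x)^{k-1}}{(k-1)!}\,dx=\Theta(\sqrt{\log n}).
\]
Ordered pairs of such vertices at distance more than $2r$ contribute at most $(1+o(1))(\ex Z)^2$ to $\ex Z^2$, again by~\eqref{e:poisson}. Each cell is a clique and so holds at most $k$ such vertices. Hence the other ordered pairs number at most $289kZ$. Thus $\ex Z^2\sim(\ex Z)^2$, and by Chebyshev's inequality a.a.s.\ $Z>0$, which gives $\rho>r$.

By~\eqref{e:ball} and~\eqref{e:size}, $\mu(B(x,3r))\ge2\log n$ for all $x\in Q$. So the expected number of vertices of degree less than $k$ in $\sG(\bX;3r)$ is at most $n^{-1+o(1)}$.
\end{proof}

We use the constants
\[
m=600k,\qquad M=200m,\qquad N=81^2M,\qquad L=10^6.
\]
A cell is \emph{dense} if it holds at least $M$ vertices. A vertex $v$ is \emph{attached} to a cell $c$ if at least $M$ vertices of $c$ lie in $B(v,r)$. Two distinct cells are \emph{linked} if one of them holds at least $M$ vertices attached to the other. The links are the edges of the \emph{graph of cells}, which has maximum degree at most $80$. Observe that linked cells are dense, and that dense cells with a common side are linked.

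A \emph{window} is any $L\times L$ block of cells. The next proof joins up windows through their rows and columns, a standard device (compare~\cite{MS}).

\begin{lem}\label{l:sea}
A.a.s.\ the graph of cells has a component $\cS$ that contains the four corner windows and misses fewer than $10^4$ cells of each window.
\end{lem}
\begin{proof}
Every cell $c$ has $\mu(c)>nr^2/16\ge(1/64-o(1))\log n$. So a.a.s.\ the $4L^2$ cells of the corner windows are all dense. Also, by~\eqref{e:poisson}, the probability that $100$ given cells hold fewer than $100M$ vertices in total is $O(n^{-3/2})$. There are $O(n)$ ways to choose $100$ cells in a common window. So a.a.s.\ every window has fewer than $100$ cells that are not dense.

Call a row or column of a window \emph{full} if its $L$ cells are all dense. In each window, fewer than $100$ rows and fewer than $100$ columns fail to be full. Every full row crosses every full column, so together they lie in one component of the graph of cells. Two windows that differ by a shift of one cell share a full row or a full column. Hence this component $\cS$ is the same for all windows. A cell of a window can lie outside $\cS$ only if neither its row nor its column is full.
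\end{proof}

Assume from now on that $\cS$ exists. Borrowing a word from~\cite{BBKMW}, we call it the \emph{sea}. A vertex is \emph{easy} if it is attached to some sea cell, and \emph{hard} otherwise. Sea cells are dense, so all their vertices are easy. A \emph{cluster} is the vertex set of a component of the subgraph of $\sG(\bX;10r)$ induced by the hard vertices.

\begin{lem}\label{l:bounded}
Every cluster $J$ has the following properties.
\begin{enumerate}
\item The Euclidean diameter of $J$ is at most $Lr$, and at most one side of $Q$ is within distance $r$ of $J$.
\item In $G$, each vertex of $J$ has at most $N$ neighbours outside $J$.
\end{enumerate}
\end{lem}
\begin{proof}
The cells occupied by $J$ lie outside the sea, and are connected by steps of at most $40$ rows and $40$ columns. If there were $10^4$ or more, then some $10^4$ of them would be connected in this sense and so would fit in a window, contrary to Lemma~\ref{l:sea}. Hence $J$ spans at most $4\cdot10^5$ rows and columns, which bounds its diameter. If $J$ were within distance $r$ of two sides, these would be adjacent, since $r\to0$. Then $J$ would lie in a corner window, which is part of the sea.

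The neighbours of $v\in J$ outside $J$ are easy, and lie in at most $81$ cells. A sea cell holds fewer than $M$ of them, since $v$ is hard. A cell $c\notin\cS$ is linked to no sea cell, so fewer than $M$ of its vertices are attached to any one sea cell. At most $80$ sea cells are within reach of $c$, so $c$ holds at most $80M$ easy vertices. This proves the second statement.
\end{proof}

\begin{lem}\label{l:common}
A.a.s.\ every cluster $J$ with at least two vertices is a clique of $G$, and at least $k$ vertices outside $J$ are adjacent in $G$ to all of $J$.
\end{lem}
\begin{proof}
For distinct $x,y\in Q$, put $s=|x-y|$ and
\begin{gather*}
\Lambda=\{z:|z-x|\le s,\ |z-y|\le s\},\qquad R=\big(B(x,r)\cup B(y,r)\big)\setminus\Lambda,\\
R_1=R\cap B(x,r-2s),\qquad R_2=R\setminus R_1.
\end{gather*}
Call $(x,y)$ \emph{close} if $s\le Lr$ and $B(x,r)\cup B(y,r)$ meets at most one side of $Q$. A close pair of vertices is \emph{bad} if $R_1$ holds fewer than $k$ vertices and $R_2$ holds at most $2N$.

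Suppose that there is no bad pair, and let $x,y\in J$ realise the Euclidean diameter of $J$. Then $J\subseteq\Lambda$. By Lemma~\ref{l:bounded}, $(x,y)$ is close and $R$ holds at most $2N$ vertices. Therefore $R_1$ holds at least $k$ vertices, and in particular $2s\le r$. Any two vertices of $J$ are at distance at most $2s$. So $J$ is a clique, and the vertices in $R_1$ are adjacent to all of $J$. It remains to show that a.a.s.\ there is no bad pair.

We claim that every close pair satisfies
\begin{equation}\label{e:area}
\mu(R)\ge\min\{\nu(x),\nu(y)\}+\gamma nrs,\qquad\text{where }\gamma=1/(128L^2).
\end{equation}
By symmetry, assume that the two balls meet no side of $Q$ except possibly the bottom, and that $y$ is at least as high as $x$. A point of either ball then lies in $Q$ exactly when its height is nonnegative. Let $a=(y-x)/s$, and let $b$ be a Euclidean unit vector perpendicular to $a$ with nonnegative vertical component. Write points as $z=x+\alpha a+\beta b$, so that $\Lambda$ lies in the strip $0\le\alpha\le s$. Consider three disjoint sets:
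\begin{itemize}
\item the part of $B(x,r)\cap Q$ with $\alpha<0$;
\item the part of $B(x,r)\cap Q$ with $\alpha>0$, translated by $y-x$;
\item the rectangle $0<\alpha<s/(32L^2)$, $\ r/4<\beta<r/2$.
\end{itemize}
The first two avoid the strip and so lie in $R$. The rectangle also lies in $R$, since its points satisfy $\|z-x\|\le\sqrt2\,(r/32+r/2)<r$ and
\[
|z-y|^2\ge s^2-2s\alpha+\beta^2>s^2-\frac{s^2}{16L^2}+\frac{r^2}{16}\ge s^2.
\]
All three sets lie in $Q$, as neither $a$ nor $b$ points downwards. The first two contribute $\nu(x)$ to $\mu(R)$ and the third contributes $\gamma nrs$. This proves~\eqref{e:area}.

We have $\mu(R_1)=O(\log n)$. Also $\mu(R_2)=O(nrs)$, because $R_2\subseteq B(x,r+2s)\setminus B(x,r-2s)$ and $s\le Lr$. By~\eqref{e:poisson} and~\eqref{e:area}, two vertices placed at a close pair $(x,y)$ are therefore bad with probability
\[
O(1)\,(\log n)^{k-1}\big(e^{-\nu(x)}+e^{-\nu(y)}\big)(1+nrs)^{2N}e^{-\gamma nrs}.
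\]
Integrating over $x$ and $y$ and using symmetry, we find that the expected number of bad pairs is
\[
O(1)\cdot\bigg((\log n)^{k-1}\,n\int_Qe^{-\nu(x)}\,dx\bigg)\cdot\bigg(n\int_0^\infty(1+nrs)^{2N}e^{-\gamma nrs}\,s\,ds\bigg).
\]
The first bracket equals $\sqrt{\log n}$ by~\eqref{e:r}. Substituting $u=nrs$ shows that the second is $O(1/(nr^2))=O(1/\log n)$. So the expectation tends to $0$.
\end{proof}

\section{Packing paths through a clique}\label{s:paths}

A small clique is covered by going back and forth between $J$ and $W$. For a large one we use Walecki's classical construction (see~\cite{Al}), which also appears in~\cite{PW}.

\begin{proof}[Proof of Lemma~\ref{l:paths}]
Let $j$ be the number of vertices in $J$.
\medskip

\noindent{\em Case 1: $j<k$.}
\smallskip

Write $J=\{v_1,\ldots,v_j\}$ and $W=\{w_i:i\in\mathbb Z_k\}$. The matchings
\[
F_i=\{v_tw_{i+t}:1\le t\le j\},\qquad 1\le i\le k,
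\]
are edge-disjoint and each covers $J$. Since $j+1\le k$, the union $F_i\cup F_{i+1}$ is the path $w_{i+1}v_1w_{i+2}v_2\cdots v_jw_{i+j+1}$. Take the paths $F_1\cup F_2,\ F_3\cup F_4,\ldots$, and the matching $F_k$ if $k$ is odd.
\medskip

\noindent{\em Case 2: $j\ge k$.}
\smallskip

Identify $J$ with $\mathbb Z_j$. For $1\le i\le k$, let $F_i$ consist of the edges $uv$ of $J$ with $u+v=i$. These matchings are edge-disjoint, and $F_i$ misses exactly the vertices $v$ with $2v=i$. For $i<k$, the graph $F_i\cup F_{i+1}$ on $J$ is connected, because $v$ is joined to $v+1$ by way of $i-v$. Exactly two vertices satisfy $2v\in\{i,i+1\}$. They have degree $1$ in this graph and the rest have degree $2$, so it is a spanning path of $J$.

Take the paths $F_1\cup F_2,\ F_3\cup F_4,\ldots$, and join the two ends of each to two different vertices of $W$. If $k$ is odd, then $2v=k$ has at most one solution. Take $F_k$ and match that solution, if there is one, to a vertex of $W$. Each $v\in J$ is missed by at most one $F_i$, so no edge to $W$ is used twice.
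\end{proof}

\section{Completing the Hamilton cycles and the matching}\label{s:build}

Fix a point set for which the conclusions of Lemmas~\ref{l:rho}--\ref{l:common} hold, and put $G^*=\sG(\bX;\rho)$, so that $G\subseteq G^*$. The rest of the argument is deterministic.

Each cluster $J$ is a clique, and we can choose a set $W(J)$ of $k$ vertices outside $J$ that are adjacent in $G^*$ to all of $J$. If $J$ is a single vertex this follows from the definition of $\rho$, and otherwise from Lemma~\ref{l:common}. Call the members of $W(J)$ the \emph{ports} of $J$.

Ports are within distance $3r$ of their cluster, and different clusters are more than $10r$ apart. So ports are easy, the sets $J\cup W(J)$ are pairwise disjoint, and ports of different clusters are more than $4r$ apart. Two vertices attached to the same cell are within distance $3r$. Hence
\begin{equation}\label{e:ports}
\text{all ports attached to a given cell belong to one cluster.}
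\end{equation}
In particular, a sea cell holds at most $k$ ports.

The next lemma produces one cycle at a time. We write $G-D$ for the graph obtained from $G$ by deleting the edges of $D$.

\begin{lem}\label{l:cycle}
Let $D\subseteq G^*$ have maximum degree at most $k$. Let $Y$ consist of all the hard vertices and some of the ports. Let $\cP$ be a possibly empty family of vertex-disjoint paths in $G^*[Y]$, each joining two ports of one cluster, with at most one path for each cluster. Then $G^*$ has a cycle that contains every path of $\cP$, whose other edges lie in $G-D$, and whose other vertices are exactly those outside $Y$.
\end{lem}
\begin{proof}
Call the vertices outside $Y$ \emph{free}. Call a cycle \emph{admissible} if it contains every path of $\cP$, its other edges lie in $G-D$, and its other vertices are free.
\medskip

\noindent{\em Step 1. An admissible cycle with at least $m$ free vertices in each sea cell}
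\smallskip

We form a multigraph $H$ on the sea cells. For each path in $\cP$, choose for each end a sea cell to which it is attached, and join these cells by an edge (possibly a loop). Add $m$ copies of every edge of a rooted spanning tree of $\cS$. Now go through the cells other than the root, treating children before parents. Whenever the current cell has odd degree, add one more copy of the edge to its parent. Afterwards all these cells have even degree, and hence so does the root. Thus $H$ has an Eulerian circuit. By~\eqref{e:ports}, its degrees lie between $m$ and $80(m+1)+2\le100m$.

We turn the circuit into a cycle by choosing distinct free vertices, one at a time, as follows.
\begin{itemize}
\item For each copy of a tree edge $cc'$, name the cells so that $c$ holds $M$ vertices attached to $c'$. Choose one of these, and join it by an edge of $G-D$ to a vertex chosen in $c'$.
\item For each path in $\cP$, join each end by an edge of $G-D$ to a vertex chosen in the cell assigned to that end.
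\item Every edge $cc'$ of $H$ is now represented by a path from a vertex in $c$ to a vertex in $c'$. Each time the circuit passes through a cell, choose a further vertex in that cell, and join it by edges of $G-D$ to the end of the arriving path and the start of the departing one.
\end{itemize}
Each choice is made among at least $M$ candidates in a single sea cell. At most $k$ of them lie in $Y$, at most $2k$ are ruled out by $D$, and at most $\frac32\cdot100m$ have been chosen before. Since $150m+3k<M$, the choice is always possible. The result is the required cycle.
\medskip

\noindent{\em Step 2. Inserting the remaining vertices}
\smallskip

Let $C$ be a longest admissible cycle among those containing all vertices of the cycle from Step~1. We claim that $C$ contains every free vertex $v$ which has, in $G$, at least $m$ free neighbours on $C$.

Suppose that $v$ is not on $C$. Orient $C$, and write $u^+$ for the successor of $u$. At least $m-k>289(k+1)$ free vertices $u$ on $C$ are adjacent to $v$ in $G-D$. For each of them, $uu^+$ is in no path of $\cP$ and so is an edge of $G$. Hence $u^+\in B(v,2r)$. This ball meets at most $289$ cells, so one cell holds $k+2$ of these successors. As $D$ has maximum degree at most $k$, two of them, say $u_1^+$ and $u_2^+$, are adjacent in $G-D$. Deleting the edges $u_1u_1^+$ and $u_2u_2^+$ from $C$, and then adding $u_1v$, $vu_2$ and $u_1^+u_2^+$, gives an admissible cycle on $V(C)\cup\{v\}$. This contradiction proves the claim.

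By the claim and Step~1, $C$ contains all free vertices in sea cells. Any other free vertex is easy, so it has at least $M-k\ge m$ free neighbours in a sea cell. By the claim it is on $C$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each of (ii) and (iii) implies (i), so neither holds before radius $\rho$. It suffices to show that $G^*$ has both properties.

For (ii), delete fewer than $k$ vertices. Each sea cell retains a nonempty clique, and any two linked cells retain an edge between them. So the surviving vertices in sea cells lie in one component. Every surviving easy vertex has a neighbour among them, and every surviving hard vertex is adjacent to a surviving port, which is easy. Thus $G^*$ is $k$-connected.

For (iii), apply Lemma~\ref{l:paths} to $J$ and $W(J)$ for every cluster $J$. In each cluster, give the paths the colours $1,\ldots,\lfloor k/2\rfloor$, and if $k$ is odd give the matching colour $0$. We complete the colour classes one after another. At each stage let $D$ be the graph of all edges coloured so far. A vertex always meets at most two edges of each positive colour and at most one of colour $0$, so $D$ has maximum degree at most $k$.

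For a colour $i\ge1$, let $\cP$ be the family of paths of that colour and let $Y$ be the set of their vertices. Lemma~\ref{l:cycle} extends these paths to a Hamilton cycle by means of uncoloured edges, and we give those edges colour $i$.

Finally, if $k$ is odd, let $Y$ be the set of vertices covered by colour $0$ and let $\cP=\emptyset$. Lemma~\ref{l:cycle} gives an uncoloured cycle through exactly the vertices outside $Y$. Its length is even, because $n$ is even and $Y$ is the vertex set of a matching. Alternate edges of this cycle, together with the edges of colour $0$, form the required perfect matching.
\end{proof}

\end{document}
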